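\documentclass[12pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\bar{U}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bV}{\bar{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{hyp}[thr]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi1}[thr]{Definition}
\newenvironment{defi}{\begin{defi1}}{\hfill$\triangle$\end{defi1}}
\newtheorem{remark1}[thr]{Remark}
\newenvironment{remk}{\begin{remark1}}{\hfill$\triangle$\end{remark1}}

\begin{document}

\title{A short proof of spectral stability for shock-fronted travelling waves under viscous relaxation}
\author{Claude}
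\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reaction-diffusion equation whose diffusivity changes sign has {\it shock-fronted} travelling waves once a viscous relaxation term of size $\eps$ is added. Lizarraga and Marangell (2022) showed that these waves have no spectrum inside any fixed contour in the right half plane when $\eps$ is small. Their proof compares the eigenvalue problem with its singular limit by topological methods. We give an elementary proof which works at fixed $\eps>0$. After an eigenfunction is divided by the derivative of the wave, its fast component is damped at a rate of at least $2\eps^{-1/2}$ along the whole wave, including the fold and the shock layer, and three integrations by parts finish the argument. The proof gives more than the original statement: the origin is the only point of the spectrum with $\re\lambda\geq0$ and $|\lambda|\leq\kappa\eps^{-1/2}$, where $\kappa>0$ does not depend on $\eps$.
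\end{abstract}

\tableofcontents

\section{Introduction}

Where a nonlinear diffusivity is negative, a travelling front may have to cross by a jump. A small regularising term replaces the jump with a thin layer, and the stability of the resulting wave becomes a singularly perturbed eigenvalue problem. We study this problem for the equation\footnote{As in \cite{LM}, barred letters describe the wave and unbarred letters describe its perturbations. Complex conjugation is written with an asterisk.}
\begin{align}\label{eq:master}
\frac{\partial\bU}{\partial t}=\frac{\partial}{\partial x}\left(D(\bU)\frac{\partial\bU}{\partial x}\right)+R(\bU)+\eps\frac{\partial^3\bU}{\partial x^2\partial t},\qquad 0<\eps\ll1,
\end{align}
in which $R$ is bistable and $D$ is negative on a subinterval of $(0,1)$. Li, van Heijster, Simpson and Wechselberger \cite{li} constructed shock-fronted waves of \eqref{eq:master} by geometric singular perturbation theory. Such a wave follows one branch of a critical manifold as far as a fold, jumps to a second branch, and follows that branch to its end state.

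Lizarraga and Marangell \cite{LM} proved that, for small $\eps$, the wave has no spectrum inside a given contour in the right half plane. They work in the framework of Alexander, Gardner and Jones \cite{AGJ,GJ}. Solutions of the eigenvalue problem are tracked near the slow manifolds with elephant trunk and exchange lemmas, and are carried over the shock by a jump map. A homotopy of line bundles and their Chern numbers then transfer the eigenvalue count to a limiting problem, which is analysed through a Riccati equation. Geometric methods have since been applied to nonlocal and composite regularisations \cite{LM2,BLMW}. We know of no other proof for \eqref{eq:master}.

The purpose of this paper is to prove the theorem of \cite{LM} directly; see Theorem \ref{thm:main}. We take no limit of the eigenvalue problem and do not split it into slow and fast regions. The argument rests on one observation. The wave has a viscous potential $\bV$ as well as a density $\bU$, and both are increasing, with derivatives $b$ and $a$ respectively. Given an eigenfunction with corresponding components $V$ and $U$, each of the quotients $V/b$ and $U/a$ measures a local translation of the wave. Their difference is damped at the rate
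\begin{align}\label{eq:amgm}
\frac{ca}{b}+\frac{b}{\eps ca}\;\geq\;\frac{2}{\sqrt{\eps}},
\end{align}
where $c$ is the wavespeed. The first term is large in the shock layer and the second is large on the slow manifolds. The inequality holds whatever the value of $a/b$, so the fold needs no separate treatment. What remains is a small perturbation of a Sturm--Liouville problem, and a Hardy inequality controls the perturbation.

Several ingredients are classical. Dividing an eigenfunction by the derivative of a monotone front is Jacobi's ground-state substitution. For the stability of monotone scalar fronts see Sattinger \cite{sattinger} and Fife and McLeod \cite{FM}, and for energy estimates of this kind with nonlinear diffusion see Leyva, L\'opez R\'ios and Plaza \cite{LLP}. Energy estimates weighted by the derivative of the profile are familiar for viscous shocks \cite{goodman}, and completing a square is a standard route to Hardy inequalities \cite{HLP}. The first-order formulation, and the fact that the limiting problem has Sturm--Liouville form, come from \cite{LM}. Our contribution is to use the two quotients together, which produces \eqref{eq:amgm}. Beyond calculus, we need only the stable manifold theorem and three textbook facts about linear ODEs, stated below as (L), (P) and (E).

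In Sec.~\ref{sec:waves} we describe the waves and state the theorem. In Sec.~\ref{sec:spatial} we set up the eigenvalue problem, exclude essential spectrum, and change variables. Sec.~\ref{sec:point} contains the three integrations by parts, and Sec.~\ref{sec:conclusion} some closing comments. The monotonicity of the wave is proved in Appendix~\ref{app:monotone}.

\section{The travelling waves}\label{sec:waves}

\subsection{The travelling wave equations}

The nonlinearities are those of \cite{li,LM}:
\begin{align*}
D(u)=6\left(u-\tfrac7{12}\right)\left(u-\tfrac34\right),\qquad
R(u)=5u(1-u)\left(u-\tfrac15\right),\qquad
F(u)=\int_0^uD.
\end{align*}
Put $\zeta=ct-x$, and let a dot denote $d/d\zeta$. A wave of speed $c>0$ joining the states $0$ and $1$ is a heteroclinic orbit of
\begin{align}\label{eq:wave}
\eps c\,\dot{\bU}=\bV-F(\bU),\qquad \dot{\bP}=R(\bU),\qquad \dot{\bV}=c\bU-\bP
\end{align}
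from $\bar z^-=(0,0,0)$ to $\bar z^+=(1,c,F(1))$. Along such an orbit we write $D$, $R$, $R'$ for $D(\bU)$, $R(\bU)$, $R'(\bU)$, and we set
\begin{align*}
a=\dot{\bU},\qquad b=\dot{\bV}=c\bU-\bP.
\end{align*}
Differentiating \eqref{eq:wave} shows that $(a,R,b)$ solves the variational equations
\begin{align}\label{eq:var}
\eps c\,\dot a=b-Da,\qquad \dot R=R'a,\qquad \dot b=ca-R.
\end{align}

Let $(d,k)$ be the value of $(D,-R')$ at an end state. It equals $(21/8,1)$ at $\bar z^-$ and $(5/8,4)$ at $\bar z^+$. We always take $\eps\leq1/160$, so in particular $\eps k<d$. The eigenvalues of the linearisation of \eqref{eq:wave} at $\bar z^\pm$ are the roots of
\begin{align}\label{eq:cubic}
p(\nu)=\nu^2(d+\eps c\nu)-c\nu-k.
\end{align}
Since $p(-d/(\eps c))=d/\eps-k>0>p(0)$, there are two distinct negative roots and one positive root, which we call $\mu^\pm$. The eigenvector belonging to a root $\nu$ is $(1,-k/\nu,d+\eps c\nu)$, and none of its entries is zero.

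\subsection{The singular limit}

At $\eps=0$, system \eqref{eq:wave} becomes the reduced problem $D\dot{\bU}=c\bU-\bP$, $\dot{\bP}=R$ on the critical manifold $\bV=F(\bU)$. The two hypotheses of \cite{LM} concern an orbit of this limit.

\begin{hyp}\label{hyp:orbit}
For some $c=c_0>0$ there is a singular heteroclinic orbit $\Gamma_0$ with three pieces:
\begin{itemize}
\item an orbit of the reduced problem from $\bar z^-$ to a regular fold point, where $\bU=7/12$ and $c_0\bU-\bP\neq0$;
\item the jump from $\bU=7/12$ to $\bU=5/6$, along which $\bP$ and $\bV$ are constant;
\item an orbit of the reduced problem from the end of the jump to $\bar z^+$.
\end{itemize}
\end{hyp}

\begin{hyp}\label{hyp:monotone}
Away from the jump, $\dot{\bU}>0$ (equivalently $\dot{\bV}>0$) on the two slow pieces of $\Gamma_0$.
\end{hyp}

The first hypothesis in \cite{LM} also contains transversality conditions. They serve to construct the waves, and we shall not need them.

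\subsection{Travelling waves for $0<\eps\ll1$}

\begin{defi}\label{def:waves}
A {\it family of shock-fronted waves} is a family of heteroclinic orbits $\Gamma_\eps$ of \eqref{eq:wave} from $\bar z^-$ to $\bar z^+$, with speeds $c=c(\eps)$, such that $c(\eps)\to c_0$ and $\Gamma_\eps\to\Gamma_0$ in Hausdorff distance as $\eps\to0$.
\end{defi}

The waves of \cite{li,LM} form such a family. Our theorem applies to every such family, however it was constructed. The spectrum is defined as in \cite{LM}; we recall the definition in Sec.~\ref{sec:spatial}.

\begin{thr}\label{thm:main}
Assume Hypotheses \ref{hyp:orbit} and \ref{hyp:monotone}, and let $\Gamma_\eps$ be a family of shock-fronted waves. There are $\kappa>0$ and $\bar\eps>0$ such that, for $0<\eps\leq\bar\eps$, the only point of the spectrum of $\Gamma_\eps$ in the half disc
\begin{align*}
\{\lambda\in\C:\ \re\lambda\geq0,\ |\lambda|\leq\kappa\eps^{-1/2}\}
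\end{align*}
is the translational eigenvalue $\lambda=0$. In particular, if $K$ is any contour in the right half plane, then $\Gamma_\eps$ has no spectrum inside $K$ for all sufficiently small $\eps$.
\end{thr}

The last sentence is the main theorem of \cite{LM}. It follows from the first statement because the inside of $K$ is a bounded subset of $\{\re\lambda>0\}$.

We use the hypotheses only once, as follows. The function $c_0\bU-\bP$ is positive on the slow pieces of $\Gamma_0$ by Hypothesis \ref{hyp:monotone}. It is nonzero, and hence positive, at the fold point, and it increases along the jump. So it has a positive minimum on $\Gamma_0\cap\{1/5\leq\bU\leq5/6\}$. By Definition \ref{def:waves} there is a constant $\beta>0$ such that, for all small $\eps$, we have $c_0/2\leq c\leq2c_0$ and
\begin{align}\label{eq:beta}
b>\beta\quad\text{at every point of $\Gamma_\eps$ with}\quad\tfrac15\leq\bU\leq\tfrac56.
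\end{align}
We decrease $\beta$ so that also $\beta\leq c$ and $\beta(c+\beta)<1/5$. From now on, $C$ denotes a constant which depends only on $\beta$ and $c_0$.

We close the section with two properties of the wave. The first comes from Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL}:
\begin{itemize}
\item[(L)] If a constant matrix $A_0$ has distinct real eigenvalues $\nu_j$ with eigenvectors $v_j$, and $B$ is integrable on a half line, then $\dot Y=(A_0+B(\zeta))Y$ has a basis of solutions of the form $e^{\nu_j\zeta}(v_j+o(1))$ on that half line.
\end{itemize}
The wave converges exponentially to the hyperbolic equilibria $\bar z^\pm$, so (L) applies to \eqref{eq:var}. For each fixed $\eps$ it gives
\begin{align}\label{eq:tails}
(a,R,b)=e^{\nu^\pm\zeta}(v^\pm+o(1))\qquad\text{as }\zeta\to\pm\infty,
\end{align}
where $v^\pm$ is an eigenvector at $\bar z^\pm$ with eigenvalue $\nu^\pm$. Since $(a,R,b)$ decays, $\nu^+<0$ and $\nu^-=\mu^-$. The second property is uniform in $\eps$.

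\begin{lem}\label{lem:monotone}
For all small $\eps$, the whole wave satisfies
\begin{align*}
0<\bU<1,\qquad a>0,\qquad b\geq\beta\,\bU(1-\bU).
\end{align*}
In particular, the function $r:=R/b$ satisfies $|r|\leq4/\beta$.
\end{lem}

\noindent{\it Proof:} See Appendix \ref{app:monotone}.

\section{The spatial eigenvalue problem}\label{sec:spatial}

A perturbation $e^{\lambda t}U(\zeta)$ of the wave satisfies $\lambda U+c\dot U=\ddot V+R'U$ to first order, where $V=DU+\eps(\lambda U+c\dot U)$. With $P=cU-\dot V$, this reads
\begin{align}\label{eq:eig}
\eps c\,\dot U=V-(D+\eps\lambda)U,\qquad \dot P=(R'-\lambda)U,\qquad \dot V=cU-P.
\end{align}
We abbreviate \eqref{eq:eig} to $\dot Y=A(\zeta,\lambda)Y$, with $Y=(U,P,V)$. The {\it spectrum} of $\Gamma_\eps$ is the set of $\lambda$ for which
\begin{align*}
\cL(\lambda)=\frac{d}{d\zeta}-A(\zeta,\lambda):\ H^1(\R,\C^3)\to L^2(\R,\C^3)
\end{align*}
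is not invertible. It contains $0$, because $Y_0=(a,R,b)$ lies in the kernel of $\cL(0)$.

\subsection{Asymptotic hyperbolicity and the essential spectrum}

Let $A^\pm(\lambda)$ be the limits of $A(\zeta,\lambda)$ as $\zeta\to\pm\infty$.

\begin{lem}\label{lem:hyperbolic}
If $\re\lambda\geq0$, then $A^\pm(\lambda)$ has exactly one eigenvalue $\nu$ with $\re\nu\geq0$, and this eigenvalue satisfies $\re\nu\geq\mu^\pm$.
\end{lem}

\noindent{\it Proof:} The characteristic equation is $\nu^2(d+\eps s)=s+k$, where $s=\lambda+c\nu$. Suppose that $n=\re\nu\geq0$. Then $|d+\eps s|\geq d+\eps cn$, and so
\begin{align*}
\eps n^2\;\geq\;\re(\eps\nu^2)\;=\;1-\re\frac{d-\eps k}{d+\eps s}\;\geq\;1-\frac{d-\eps k}{d+\eps cn}\;=\;\frac{\eps(cn+k)}{d+\eps cn}.
\end{align*}
This says that $p(n)\geq0$, with $p$ as in \eqref{eq:cubic}, and therefore $n\geq\mu^\pm$. In particular, no eigenvalue meets the imaginary axis as $\lambda$ moves through the closed right half plane. The number of eigenvalues with $\re\nu\geq0$ is thus the same as at $\lambda=0$, namely one. $\Box$

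We use two standard consequences of exponential dichotomies \cite{coppel,palmer,sandstede}. They hold for any continuous matrix $A(\zeta)$ whose limits $A^\pm$ have no imaginary eigenvalues.
\begin{itemize}
\item[(P)] The operator $d/d\zeta-A:H^1\to L^2$ is Fredholm. Its index is zero if $A^-$ and $A^+$ have the same number of eigenvalues with positive real part.
\item[(E)] Every bounded solution of $\dot Y=AY$ decays exponentially at both ends. As $\zeta\to-\infty$ it is $\bigO(e^{\eta\zeta})$, for any $\eta$ smaller than the real parts of all unstable eigenvalues of $A^-$.
\end{itemize}
By (P) and Lemma \ref{lem:hyperbolic}, there is no essential spectrum in $\{\re\lambda\geq0\}$. A point of this half plane lies in the spectrum only if \eqref{eq:eig} has a nonzero bounded solution.

\subsection{Dividing by the derivative of the wave}

Lemma \ref{lem:monotone} allows the invertible change of variables
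\begin{align}\label{eq:change}
\psi=\frac Vb,\qquad Z=R\psi-P,\qquad w=\frac Vb-\frac Ua.
\end{align}
It sends the translation mode $Y_0$ to the constant $(\psi,Z,w)=(1,0,0)$.

\begin{lem}\label{lem:system}
Put $g=R'-cr-\lambda$. In the variables \eqref{eq:change}, system \eqref{eq:eig} becomes
\begin{align}
b\dot\psi&=Z-caw,\label{eq:psi}\\
\dot Z&=rZ+a(\lambda\psi+gw),\label{eq:Z}\\
\dot w&=\frac Zb+\frac{\lambda\psi}{c}-\left(\frac{ca}{b}+\frac{b}{\eps ca}+\frac\lambda c\right)w.\label{eq:w}
\end{align}
\end{lem}

\noindent{\it Proof:} Using \eqref{eq:var}, \eqref{eq:eig} and $U=a(\psi-w)$, we compute
\begin{align*}
b\dot\psi&=cU-P-(ca-R)\psi=Z-caw,\\
\dot Z&=R'a\psi+R\dot\psi-(R'-\lambda)U=r(Z-caw)+\lambda a\psi+(R'-\lambda)aw,\\
\eps ca\,\frac{d}{d\zeta}\Big(\frac Ua\Big)&=V-(D+\eps\lambda)U-(b-Da)\frac Ua=bw-\eps\lambda a(\psi-w).
\end{align*}
The first two lines are \eqref{eq:psi} and \eqref{eq:Z}. The first and third give \eqref{eq:w}. $\Box$

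The diffusivity no longer appears in the equations, and the damping rate \eqref{eq:amgm} is visible in \eqref{eq:w}.

\section{The point spectrum}\label{sec:point}

Throughout this section $\re\lambda\geq0$, and $Y$ is a bounded solution of \eqref{eq:eig}. We introduce a weight $\rho$ and integrate the derivatives of
\begin{align*}
\rho b|w|^2,\qquad\rho h|Z|^2,\qquad\rho Z\psi^*
\end{align*}
over the line, where $h$ is an explicit function of $\bU$. The first shows that $w$ is small. The second bounds $Z$. The third is the usual Sturm--Liouville identity, and it forces $\lambda\psi=0$.

\subsection{The weight}

Define $\rho$ by $\dot\rho=-r\rho$, with $\rho=1$ at the point where $\bU=1/5$. Since $r$ has the sign of $\bU-1/5$, we have $0<\rho\leq1$. From $\dot b=ca-R$ we obtain
\begin{align}\label{eq:rho}
\frac{d}{d\zeta}(\rho b)=\rho\,(ca-2R),\qquad \frac{d}{d\zeta}\Big(\frac\rho b\Big)=-\frac{ca\rho}{b^2}<0.
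\end{align}
We work with the inner product and norm
\begin{align*}
\langle f_1,f_2\rangle=\int_\R f_1f_2^*\,\rho a\,d\zeta,\qquad\norm{f}^2=\langle f,f\rangle.
\end{align*}

\begin{lem}\label{lem:decay}
For fixed $\eps$ and $\lambda$, the ratios of $a$, $b$ and $\bU(1-\bU)$ to one another are bounded on $\R$, the functions $b\psi$, $bw$ and $Z$ are $\bigO(|Y|)$, and $\rho|Y|^2/b$ decays exponentially as $\zeta\to\pm\infty$.
\end{lem}

\noindent{\it Proof:} The three functions $a$, $b$, $\bU(1-\bU)$ are positive. Near each end they are comparable to $|R|$, by \eqref{eq:tails} and because $v^\pm$ has no zero entry. This proves the first claim, and the second follows from \eqref{eq:change}. As $\zeta\to+\infty$, the factor $\rho/b$ decreases and $Y$ decays exponentially by (E). As $\zeta\to-\infty$, we have $\rho/b\leq1/b=\bigO(e^{-\mu^-\zeta})$ by \eqref{eq:tails}, while $Y=\bigO(e^{3\mu^-\zeta/4})$ by (E) and Lemma \ref{lem:hyperbolic}. $\Box$

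Every integrand and boundary term in the next two subsections is $\bigO(\rho|Y|^2/b)$, so the integrals converge and the boundary terms vanish. This is the only use of Lemma \ref{lem:decay}, and its $\eps$-dependent constants do not enter the estimates.

\subsection{Two estimates}

\begin{lem}[Damping]\label{lem:damping}
If $\eps\leq\beta^2/32$, then $\norm{w}\leq\sqrt{2\eps}\,\norm{Z/b+\lambda\psi/c}$.
\end{lem}

\noindent{\it Proof:} Let $f=Z/b+\lambda\psi/c$. By \eqref{eq:w} and \eqref{eq:rho},
\begin{align*}
\frac1\rho\,\frac{d}{d\zeta}\big(\rho b|w|^2\big)=2b\re(fw^*)-\left(ca+\frac{2b^2}{\eps ca}+2R+\frac{2b}{c}\re\lambda\right)|w|^2.
\end{align*}
The inequality of arithmetic and geometric means, together with $|r|\leq4/\beta$, gives
\begin{align*}
2b|f||w|\leq\eps ca|f|^2+\frac{b^2}{\eps ca}|w|^2,\qquad\quad
\frac{ca}{2}+\frac{b^2}{\eps ca}\geq\sqrt{\frac2\eps}\;b\geq2|R|.
\end{align*}
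As $\re\lambda\geq0$, it follows that $\frac{d}{d\zeta}(\rho b|w|^2)\leq c\rho a\left(\eps|f|^2-\tfrac12|w|^2\right)$. Now integrate over $\R$. $\Box$

\begin{lem}[Hardy inequality]\label{lem:hardy}
We have $\norm{Z/b}\leq\frac{5}{2\beta}\norm{\lambda\psi+gw}$.
\end{lem}

\noindent{\it Proof:} Let $G=\lambda\psi+gw$ and
\begin{align*}
h(u)=\frac{u-1/5}{u(1-u)},\qquad\text{so that}\qquad h'(u)=h(u)^2+\frac{4}{25\,u^2(1-u)^2}.
\end{align*}
Along the wave, $hr\geq0$, and $h'\geq h^2+4\beta^2/(25b^2)$ by Lemma \ref{lem:monotone}. Using \eqref{eq:Z} and $2|hZ||G|\leq h^2|Z|^2+|G|^2$, we find
\begin{align*}
\frac{d}{d\zeta}\big(\rho h|Z|^2\big)&=\rho hr|Z|^2+\rho a\left(h'|Z|^2+2h\re(GZ^*)\right)
\geq\rho a\left(\frac{4\beta^2}{25}\Big|\frac Zb\Big|^2-|G|^2\right).
\end{align*}
Again integrate over $\R$. $\Box$

\subsection{Proof of the stability theorem}

\noindent{\it Proof of Theorem \ref{thm:main}:} Put $\delta=\sqrt\eps\,(1+|\lambda|)$, and note that $|g|\leq C(1+|\lambda|)$ by Lemma \ref{lem:monotone}. Lemmas \ref{lem:hardy} and \ref{lem:damping} give, in turn,
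\begin{align*}
\norm{Z/b}\leq C|\lambda|\,\norm\psi+C(1+|\lambda|)\norm w,\qquad
\norm w\leq C\sqrt\eps\,|\lambda|\,\norm\psi+C\delta\norm w.
\end{align*}
When $\delta$ is small enough, depending only on $\beta$ and $c_0$, the last term can be absorbed. Then
\begin{align}\label{eq:small}
\norm w\leq C\sqrt\eps\,|\lambda|\,\norm\psi,\qquad\norm{Z/b}\leq C|\lambda|\,\norm\psi.
\end{align}

By \eqref{eq:psi} and \eqref{eq:Z},
\begin{align*}
\frac{d}{d\zeta}\big(\rho Z\psi^*\big)=\rho a(\lambda\psi+gw)\psi^*+\frac{\rho Z}{b}\,(Z-caw)^*,
\end{align*}
and integration gives
\begin{align}\label{eq:energy}
\int_\R\frac{\rho|Z|^2}{b}\,d\zeta+\lambda\norm\psi^2=c\,\langle Z/b,w\rangle-\langle gw,\psi\rangle.
\end{align}
The integral on the left is nonnegative and $\re\lambda\geq0$, so the left side has modulus at least $|\lambda|\norm\psi^2$. Estimating the right side by Cauchy--Schwarz and \eqref{eq:small}, we obtain
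\begin{align*}
|\lambda|\,\norm\psi^2\leq C\delta\,|\lambda|\,\norm\psi^2.
\end{align*}

If $|\lambda|\leq\kappa\eps^{-1/2}$ and $\eps\leq\kappa^2$, then $\delta\leq2\kappa$. Fix $\kappa$ so small that \eqref{eq:small} holds and $C\delta<1$ in the last display. Then $\lambda\psi=0$, and \eqref{eq:small} gives $w=Z=0$. If $\lambda\neq0$, this means that $Y=0$. So $\cL(\lambda)$ is injective, and it is invertible because it is Fredholm of index zero. $\Box$

\begin{remk}
The same estimates show that the translational eigenvalue is algebraically simple. For $\lambda=0$ we have just seen that $w=Z=0$. Then $\psi$ is constant by \eqref{eq:psi}, so $Y_0$ spans the kernel.

Suppose that $Y_1\in H^1$ solves $\cL(0)Y_1=(\partial_\lambda A)Y_0$. Applying (E) to the block triangular system for $(Y_1,Y_0)$ shows that Lemma \ref{lem:decay} holds for $Y_1$. The transform \eqref{eq:change} of $Y_1$ satisfies \eqref{eq:Z} and \eqref{eq:w} with $\lambda\psi$ replaced by the constant $1$, and with $\lambda=0$ elsewhere. The proofs of Lemmas \ref{lem:damping} and \ref{lem:hardy} treat $\lambda\psi$ as a given forcing, so they yield $\norm w\leq C\sqrt\eps\,\norm1$. But integrating $\frac{d}{d\zeta}(\rho Z)=\rho a(1+gw)$ gives $\norm1^2=-\langle gw,1\rangle\leq C\sqrt\eps\,\norm1^2$, which is impossible for small $\eps$.
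\end{remk}

\section{Concluding remarks}\label{sec:conclusion}

The proof uses nothing about the wave except \eqref{eq:beta} and the bounds on $c$. It does not matter where the jump begins, or how the wave passes the fold.

The jump map of \cite{LM} can be recognised in Lemma \ref{lem:system}, although we have not needed it. Formally, $\psi$ is continuous across the shock, and \eqref{eq:Z} reduces there to $dZ=\lambda\psi\,d\bU$. Writing $[\,\cdot\,]$ for a jump, we get $[V]=[b]\psi$ and $[P]=([R]-\lambda[\bU])\psi$, which is their formula. In \eqref{eq:energy} the shock simply contributes its share of the measure $\rho a\,d\zeta=\rho\,d\bU$.

Our estimates do not locate the second, stable eigenvalue near $-0.81$ that is computed numerically in \cite{LM}. They also give no information about eigenvalues with $|\lambda|>\kappa\eps^{-1/2}$, a range which the theorem of \cite{LM} does not cover either. It would be interesting to know what happens at these frequencies.

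\appendix

\section{Proof of Lemma \ref{lem:monotone}}\label{app:monotone}

The equation $\eps c\,\dot a=b-Da$ is linear in $a$. Hence $a$, once positive, stays positive as long as $b\geq0$; and once negative, it stays negative as long as $b\leq0$. The wave therefore never enters either of the sets
\begin{align}\label{eq:escape}
\{\bU\geq1,\ a>0,\ b\geq0\},\qquad\{\bU\leq0,\ a<0,\ b\leq0\}.
\end{align}
Indeed, in each of them $\dot b=ca-R$ has the sign of $a$. So each is forward invariant, and $\bU$ would move away from $[0,1]$ for all later $\zeta$.

{\it Up to $\bU=5/6$.} In \eqref{eq:tails}, $v^-$ is a multiple of $(1,-k/\mu^-,d+\eps c\mu^-)$. Thus $a$, $b$ and $\bU$ have a common sign near $\zeta=-\infty$, and by \eqref{eq:escape} this sign is positive. Let $\zeta_0$ be the first point at which $\bU=5/6$. Up to the first zero of $b$, if there is one, $\bU$ increases. While $\bU\leq1/5$ we have $\dot{\bP}=R\leq0$, so $\bP\leq0$ and $b\geq c\bU\geq\beta\bU$. While $1/5\leq\bU\leq5/6$ we have $b>\beta$ by \eqref{eq:beta}. So $b$ has no zero in $(-\infty,\zeta_0]$, and the asserted inequalities hold there.

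{\it Beyond $\bU=5/6$.} Put
\begin{align*}
N=b-\beta(1-\bU),\qquad\gamma=c+\beta,\qquad\text{so that}\qquad\dot N=\gamma a-R.
\end{align*}
By \eqref{eq:beta}, $N>0$ whenever $\bU=5/6$. It suffices to show that $N>0$ and $\bU<1$ on $[\zeta_0,\infty)$, since then $b$, and with it $a$, stays positive.

On $[5/6,1]$ we have $D\geq1/8$, $|R'|\leq4$ and $2(1-\bU)\leq R\leq4(1-\bU)$. Consider any point at which $5/6<\bU<1$, $N\leq0$ and $\dot N=0$. There $a=R/\gamma$, and since $\eps\leq1/160$,
\begin{align}\label{eq:concave}
\eps c\,\ddot N=\gamma(b-Da)-\eps cR'a=\gamma b-\Big(D+\frac{\eps c}{\gamma}R'\Big)R\leq\Big(\gamma\beta-\frac15\Big)(1-\bU)<0.
\end{align}

Suppose that the conditions $N>0$ and $\bU<1$ first fail at some $\zeta_1>\zeta_0$. Then $b\geq0$ and $a>0$ on $[\zeta_0,\zeta_1]$, so $5/6<\bU(\zeta_1)<1$ by \eqref{eq:escape}. Hence $N(\zeta_1)=0$ and $\dot N(\zeta_1)\leq0$. By \eqref{eq:concave}, $\dot N$ is negative just after $\zeta_1$, and it cannot return to zero while $5/6<\bU<1$.

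The wave cannot leave this strip. It cannot reach $\bU=5/6$, because $N$ is positive there. It cannot reach $\bU=1$ at a finite $\zeta$, because $\dot N<0$ means that $\gamma\dot{\bU}<R\leq4(1-\bU)$. Thus $N$ decreases strictly from $0$ on all of $[\zeta_1,\infty)$. This contradicts $N\to0$ as $\zeta\to+\infty$.

Finally, the bound on $r$ follows from $|R(u)|\leq4u(1-u)$ on $[0,1]$. $\Box$

\end{document}
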